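\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\te}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{Equations for the Witt filtration of the Lubin--Tate ring}
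\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Power operations in Morava $E$-theory define the Witt filtration $\{I_d\}$ of the Lubin--Tate ring $\OO$ of a formal group $\Gamma$ of height $h$. We compute it at every prime, height and depth: $I_d$ is generated by a regular sequence of $h$ specified coefficients of the $p^d$-series of the universal deformation. We also describe $\OO/I_d$ by a moduli problem involving no choices, identify $I_d/I_d^2$ equivariantly in terms of the Dieudonn\'e module of $\Gamma$, and determine the kernel of the action of the Morava stabilizer group on $\OO/I_d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a one-dimensional commutative formal group law of finite height $h$ over a perfect field $\kappa$ of characteristic $p$, and put $W=W(\kappa)$. Let $G$ be a universal deformation of $\Gamma$, written in any coordinate, over $\OO\cong W\ps{u_1,\dots,u_{h-1}}$. Let $\m$ be the maximal ideal of $\OO$. Power operations on the associated Morava $E$-theory define the \emph{Witt filtration}
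\[
\OO=I_0\supset I_1=\m\supset I_2\supset\cdots ,
\]
whose definition is recalled in \S2. For $h=1$ it is the $p$-adic filtration.

\subsection*{Previous results}
The filtration comes from the cofreeness theorem of Burklund, Schlank and Yuan \cite{BSY}. Rezk \cite{Rez} proved that $I_d\cap W=p^dW$ and $I_{d+1}\cap p\OO=pI_d$. He also proved that $\OO/(p,I_{d+1})$ classifies the deformations in characteristic $p$ that receive an isogeny of degree $p^d$ from a constant formal group. At height $2$ he constructed generators recursively, and he computed $I_1,I_2,I_3$ in one example with $p=2$. He asked for a geometric characterization of the filtration.

Taccani \cite{Tac} answered this question using an auxiliary point $z\colon\OO\to W$. Let $M_{d,z}$ be the finite free $W$-algebra classifying subgroups of order $p^d$ of $z^*G$, let $\tau_{d,z}\colon\OO\to M_{d,z}$ classify the quotient, and let $e_{d,z}\in M_{d,z}$ be the Euler class. Then \cite[Theorem A and Corollary B]{Tac} give
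\begin{gather*}
I_{d+1}=\{c\in \OO:\Tr_{M_{d,z}/W}(\tau_{d,z}(c\OO))\subseteq p^{d+1}W\}=pI_d+\ker\tau_{d,z},\\
\OO/I_{d+1}\cong M_{d,z}/(pe_{d,z}).
\end{gather*}
To obtain equations from these descriptions one must still compute $M_{d,z}$ and $\tau_{d,z}$. Taccani also reports independent work of Adepu, Choudhary and Kim on geometric descriptions of the filtration. I have not seen that manuscript, so the comparisons here are with \cite{Rez} and \cite{Tac}.

\subsection*{New results}
Our main theorem gives the equations in all cases.

\begin{mainthm}\label{A}
Let $N\ge d\ge1$, put $k=Nh-d+1$, and write $[p^N]_G(x)=\sum_{i\ge1}b_ix^i$. Then
\[
I_d=(\,b_i : i<p^k\,)=(\,b_{p^{k-h}},\,b_{p^{k-h+1}},\,\dots,\,b_{p^{k-1}}\,),
\]
and the last $h$ elements form a regular sequence.
\end{mainthm}

Thus $\Spec\OO/I_d$ is the locus where multiplication by $p^N$ vanishes at the origin to order at least $p^{Nh-d+1}$. For $N=d=1$ this is the familiar equality $\m=(p,v_1,\dots,v_{h-1})$. The range $N\ge d$ is sharp: for $N<d$, the ideal $(b_i:i<p^k)$ is either zero or contains $b_1=p^N\notin I_d$.

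The proof goes through a moduli problem. Let $\Gamma_d$ be the formal group law obtained by taking $p^d$-th roots of the coefficients of $\Gamma$, so that $y\mapsto y^{p^d}$ is a homomorphism $\Gamma_d\to\Gamma$. For a formal group law $F$, let $F(S)$ denote the nilpotent elements of $S$ with addition $F$.

\begin{defn}
Let $R$ be an $\OO$-algebra with $\m R$ nilpotent. A \emph{Frobenius lift of level $d$} over $R$ is a group homomorphism
\[
\Gamma_d(S/pS)\longrightarrow G(S),
\]
natural in the $R$-algebra $S$, which equals $y\mapsto y^{p^d}$ whenever $\m S=0$.
\end{defn}

\begin{mainthm}\label{B}
Let $d\ge0$ and let $R$ be an $\OO$-algebra with $\m R$ nilpotent. A Frobenius lift of level $d$ exists over $R$ if and only if $I_{d+1}R=0$. It is then unique.
\end{mainthm}

When $pR=0$ this is Rezk's description. In mixed characteristic it is a counterpart of Taccani's isomorphism that does not require choosing $z$. Our proof is independent of \cite{Tac}.

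The next two theorems concern the action of the stabilizer group. Let $M$ be the covariant Dieudonn\'e module of $\Gamma$, with Verschiebung $V$.

\begin{mainthm}\label{C}
For $d\ge1$ there is a canonical $W$-linear map $V^dM\to\Lie(G)\otimes_\OO I_d/I_{d+1}^2$, equivariant for $\Aut(\kappa,\Gamma)$. It induces an isomorphism
\[
(\OO/I_d)\otimes_WV^dM\xrightarrow{\ \sim\ }\Lie(G)\otimes_\OO I_d/I_d^2 .
\]
\end{mainthm}

This is an integral analogue of the period map of Gross and Hopkins \cite{HG}, which sends $M$ equivariantly to rigid-analytic sections of $\Lie(G)$.

\begin{mainthm}\label{D}
For $d\ge0$, reduction modulo $\m$ identifies the endomorphism ring of $G$ over $\OO/I_{d+1}$ with $\Z_p+p^d\End(\Gamma)$. For $d\ge1$, the kernel of the action of $\Aut(\Gamma)$ on $\OO/I_{d+1}$ is exactly $\Z_p^\times\cdot(1+p^d\End(\Gamma))$.
\end{mainthm}

Here $\End(\Gamma)$ and $\Aut(\Gamma)$ are taken over $\kappa$. Results of this kind for one-parameter families of deformations are due to Gross \cite{Gro} and Keating \cite{Kea}. Finally, Theorem~\ref{A} has the following consequences.

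\begin{maincor}\label{E}
Let $d\ge1$.
\begin{enumerate}
\item The largest $n$ with $I_d\subseteq\m^n$ is $\lceil d/h\rceil$.
\item Suppose $h=2$. Let $\ell_n$ be the coefficient of $x^{p^n-1}dx$ in the normalized invariant differential of $G$. Then $I_d=(\ell_d,\,p\ell_{d-1})$.
\end{enumerate}
\end{maincor}

Following Ando \cite{And}, we obtain an isogeny from the total power operation on $\CP^\infty$. We keep the whole Witt vector instead of passing to the quotient by transfers. We then expand it in fractional powers of the coordinate, as in Deligne's description of the Witt vectors of a polynomial ring \cite[I.2]{Ill}. The coefficients of this expansion lie deep enough in the Witt filtration that its values depend only on the argument modulo $p$.

\section{Preliminaries}

\subsection*{Quoted results}
Let $E$ be the Morava $E$-theory of $\Gamma$, so that $E^0\CP^\infty=\OO\ps{x}$ with formal group law $G$. Put
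\[
r_d=\prod_{i=1}^{h-1}\frac{p^{d+i}-1}{p^i-1},
\]
the number of subgroups of order $p^d$ in $(\mathbb Q_p/\Z_p)^h$. We use the following facts.

\begin{itemize}
\item[(W1)] \cite[\S\S2--3]{Rez}. The $\OO$-modules $E^0B\Sigma_m$ are finite free. For an $\OO$-algebra $A$, let $\WW(A)$ be the set of sequences $w=(w_m)_{m\ge0}$, with $w_m\in E^0B\Sigma_m\otimes_\OO A$, such that $w_0=1$ and $w_{i+j}|_{\Sigma_i\times\Sigma_j}=w_i\boxtimes w_j$. It is naturally an $\OO$-algebra, with componentwise multiplication. The map $w\mapsto w_1$ is an $\OO$-algebra map $\WW(A)\to A$ with multiplicative section $a\mapsto\te{a}=(a^m)_m$. The total power operation is an $\OO$-algebra map $P\colon E^0X\to\WW(E^0X)$, natural in the space $X$.

\item[(W2)] \cite[\S4]{Rez}. The sets $\II_e(A)=\{w: w_m=0\text{ unless }p^e\mid m\}$ are ideals, and $\II_1(A)$ is the kernel of $w\mapsto w_1$. There are natural additive isomorphisms
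\[
\upsilon_e\colon\II_e(A)/\II_{e+1}(A)\xrightarrow{\sim}A^{r_e},\qquad\text{with}\quad \upsilon_e(\te{a}w)=a^{p^e}\upsilon_e(w).
\]

\item[(W3)] \cite[Theorem 3.4]{BSY}. The structure map $\OO\to\WW(\kappa)$ is an isomorphism. By definition, $I_d$ corresponds to $\II_d(\kappa)$.

\item[(W4)] \cite[Theorem 7.1]{Rez}. $I_{d+1}\cap p\OO=pI_d$ for $d\ge0$.

\item[(W5)] \cite[Propositions 8.5 and 8.8]{Rez}. The ring $\OO/(p,I_{d+1})$ has length $r_d$. An Artinian quotient $S$ of $\OO/p$ satisfies $I_{d+1}S=0$ if and only if $y^{p^d}$ lifts to a homomorphism $\Gamma_d\to G$ over $S$.
\end{itemize}

Put $I_e=\OO$ for $e<0$. By (W4),
\begin{equation}\label{eq:p}
p^{j+1}I_{d-j}\subseteq I_{d+1}\qquad(d,j\ge0).
\end{equation}
Together with (W5), this shows that $\OO/I_d$ has finite length. Since $p^i-1\ge p^{i-1}$, we also have
\begin{equation}\label{eq:r}
r_d\le p^{(d+1)(h-1)}.
\end{equation}

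\subsection*{Three standard lemmas}
In the first two, $R$ is a ring and $\fa\subseteq R$ is a nilpotent ideal containing $p$. The second is Drinfeld's rigidity argument \cite[\S1.1]{Kat}, and the third goes back to Lazard.

\begin{lemma}\label{indep}
Let $f\in R\ps{y}$ satisfy $f\equiv y^q\pmod\fa$. Then $1,f,\dots,f^{n-1}$ are $R$-linearly independent in $R[y]/(y^{nq})$.
\end{lemma}

\begin{proof}
The elements $y^jf^i$, for $0\le j<q$ and $0\le i<n$, form a basis of this free module, because they do so modulo $\fa$.
\end{proof}

\begin{lemma}\label{rigid}
Let $F,F'$ be formal group laws over $R$, and suppose that $[p]_F(x)$ is congruent modulo $\fa$ to $x^{p^h}$ times a unit. Then a homomorphism $F\to F'$ is determined by its reduction modulo $\fa$.
\end{lemma}

\begin{proof}
Let $\phi$ be a homomorphism with coefficients in $\fa$. For $j\geq 1$, applying $[p]_{F'}$ to a series with coefficients in $\fa^j$ gives one with coefficients in $\fa^{j+1}$. Hence $\phi\circ[p^n]_F=[p^n]_{F'}\circ\phi=0$ for large $n$. The first nonzero coefficient of $[p^n]_F$ modulo $\fa$ is a unit. So if $\phi$ has coefficients in $\fa^j$, this identity forces them into $\fa^{j+1}$. Thus $\phi=0$.
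\end{proof}

Given $N$, write $[p^N]_G(x)=\sum b_ix^i$ and $J(k)=(b_i:i<p^k)\subseteq\OO$.

\begin{lemma}\label{lazard}
We have $J(k+1)=J(k)+(b_{p^k})$ for $k\ge0$, and $pJ(k+1)\subseteq J(k)$ for $k\ge1$.
\end{lemma}

\begin{proof}
Let $i\ge2$. Modulo $(b_1,\dots,b_{i-1})$, the degree $i$ part of the homomorphism identity for $[p^N]_G$ reads $b_i\bigl((x+y)^i-x^i-y^i\bigr)=0$. The coefficients of $(x+y)^i-x^i-y^i$ generate $p\Z_{(p)}$ if $i$ is a power of $p$, and the unit ideal otherwise.
\end{proof}

\subsection*{Frobenius lifts as power series}
Let $R$ be an $\OO$-algebra with $\m R$ nilpotent. Choose a formal group law $H$ over $W$ lifting $\Gamma_d$. Since $p$ is nilpotent in $R$, the map $H(S)\to\Gamma_d(S/pS)$ is onto for every $R$-algebra $S$. By Yoneda's lemma, a Frobenius lift of level $d$ is therefore the same as a series $f\in yR\ps{y}$ such that
\begin{itemize}
\item[(F1)] $f\equiv y^{p^d}\pmod{\m R}$;
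\item[(F2)] $f(a)=f(b)$ whenever $a,b$ are nilpotent in an $R$-algebra $S$ and $a-b\in pS$;
\item[(F3)] $f$ is a homomorphism $H\to G$ over $R$.
\end{itemize}
By truncation, (F2) also applies to power series $a,b$ without constant term. By Lemma~\ref{rigid}, there is at most one such $f$.

\section{Construction of the Frobenius lift}

Let $A=\kappa\ps{y_1,\dots,y_n}$, with maximal ideal $\n$. By (W1), $\WW(A)=\lim_j\WW(A/\n^j)$. Membership in $\II_e(A)$ can be tested in the rings $\WW(A/\n^j)$, or after any injective extension of $A$.

Call $w\in\WW(A)$ \emph{small} if it is nilpotent in every $\WW(A/\n^j)$. Power series over $\OO$ can be evaluated at small elements, and evaluation respects congruences modulo $\II_e(A)$. For $a\in\n$ the element $\te a$ is small. So we have an $\OO$-algebra map
\[
\tau\colon\OO\ps{y_1,\dots,y_n}\to\WW(A),\qquad\tau(F)=F(\te{y_1},\dots,\te{y_n}).
\]

\begin{lemma}\label{tau}
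Let $d,e\ge0$.
\begin{enumerate}
\item[(a)] $\tau(F)\in\II_e(A)$ if and only if all coefficients of $F$ lie in $I_e$.
\item[(b)] Every $w\in\WW(\kappa\ps{y^{p^d}})$ is congruent modulo $\II_{d+1}(\kappa\ps y)$ to $\tau(\sum a_ny^n)$ for some $a_n\in\OO$ with $a_n\in I_{d-v_p(n)}$ for $n\ge1$.
\item[(c)] Let $F\in W\ps{y_1,\dots,y_n}$ have reduction $\bar F\in A$. For a sufficiently large power $q$ of $p$, and $A'=\kappa\ps{y_1^{1/q},\dots,y_n^{1/q}}$, we have
\[
\te{\bar F}\equiv\tau(F)\pmod{p\WW(A')+\II_{d+1}(A')}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $F=\sum c_\alpha y^\alpha$ has coefficients in $I_e$. Applying (W2) over each $A/\n^j$ gives $\tau(F)\in\II_e(A)$ and
\begin{equation}\label{eq:ups}
\upsilon_e(\tau(F))=\sum_\alpha\upsilon_e(c_\alpha)\,y^{p^e\alpha}.
\end{equation}
This vanishes exactly when all $c_\alpha$ lie in $I_{e+1}$. Now (a) follows by induction on $e$.

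(b) Put $A_0=\kappa\ps{y^{p^d}}$. Suppose $w\in\II_e(A_0)$ with $e\le d$. By (W2) and (W3) we may write $\upsilon_e(w)=\sum_n\upsilon_e(c_n)y^{np^d}$ with $c_n\in I_e$. Set
\[
F_e=\sum_nc_n\,y^{np^{d-e}}.
\]
The $m$-th component of $c_n\te y^{np^{d-e}}$ is $(c_n)_m\,y^{mnp^{d-e}}$, and $(c_n)_m=0$ unless $p^e\mid m$. So each of these Witt vectors lies in the closed subring $\WW(A_0)$, and hence so does $\tau(F_e)$. By \eqref{eq:ups}, $w-\tau(F_e)\in\II_{e+1}(A_0)$.

Apply this successively for $e=0,\dots,d$, and take $\sum a_ny^n=F_0+\dots+F_d$. The series $F_e$ contributes to $a_n$ only if $e\ge d-v_p(n)$, which gives the bound.

(c) Choose $q$ with $\m^q\subseteq I_{d+1}$. For a perfect $\kappa$-algebra $B$, (W2) and (W3) give $\II_e(B)=I_e\WW(B)+\II_{e+1}(B)$. Hence $\II_1(B)\subseteq\m\WW(B)+\II_{d+1}(B)$, and so $\II_1(B)^q\subseteq\II_{d+1}(B)$. The last inclusion also holds for $A'$, which embeds in its perfection.

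The map $\tau$ for $A'$ extends the one for $A$. Choose $F'\in W\ps{y_1^{1/q},\dots,y_n^{1/q}}$ lifting $\bar F^{1/q}$. Then $\te{\bar F^{1/q}}-\tau(F')\in\II_1(A')$. Raising to the $q$-th power modulo $p\WW(A')+\II_{d+1}(A')$ gives $\te{\bar F}\equiv\tau(F'^{\,q})\equiv\tau(F)$.
\end{proof}

\begin{prop}\label{exist}
For every $d\ge0$ there is a Frobenius lift $f_d$ of level $d$ over $\OO/I_{d+1}$.
\end{prop}

\begin{proof}
Let $\theta\in\WW(\kappa\ps x)$ be the image of $P(x)\in\WW(E^0\CP^\infty)$. For $a\in\n\subset A$, let $\theta(a)\in\WW(A)$ be its image under $x\mapsto a$. The first component of $\theta(a)$ is $a$. Since $P$ is a natural ring map and $x^j=0$ in $E^0\CP^{j-1}$, the element $\theta(a)$ is small and $\theta(0)=0$. Since $P$ is a map of $\OO$-algebras, naturality for the multiplication maps $\CP^j\times\CP^j\to\CP^\infty$ gives, in the limit over $j$,
\begin{equation}\label{eq:theta}
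\theta(\Gamma(x_1,x_2))=G(\theta(x_1),\theta(x_2)).
\end{equation}

By Lemma~\ref{tau}(b) there is $F=\sum a_ny^n\in\OO\ps y$ with
\begin{equation}\label{eq:F}
\theta(y^{p^d})\equiv F(\te y)\pmod{\II_{d+1}},\qquad a_n\in I_{d-v_p(n)}\quad(n\ge1).
\end{equation}
Setting $y=0$ shows that $a_0\in I_{d+1}$, so we may take $a_0=0$. Let $f_d$ be the reduction of $F$ modulo $I_{d+1}$. Comparing first components in \eqref{eq:F} gives (F1).

If $a\equiv b\pmod p$, then $a^n\equiv b^n\pmod{p^{v_p(n)+1}}$. By \eqref{eq:p} we have $p^{v_p(n)+1}a_n\in I_{d+1}$. This proves (F2).

Substitute $y_1$, $y_2$ and $\Gamma_d(y_1,y_2)$ for $y$ in \eqref{eq:F}. Since $\Gamma_d(y_1,y_2)^{p^d}=\Gamma(y_1^{p^d},y_2^{p^d})$, equation \eqref{eq:theta} gives
\[
F(\te{\Gamma_d(y_1,y_2)})\equiv G(F(\te{y_1}),F(\te{y_2}))\pmod{\II_{d+1}}.
\]
Apply Lemma~\ref{tau}(c) to the series $H(y_1,y_2)$, obtaining a ring $A'$ with maximal ideal $\n'$. In each $\OO/I_{d+1}$-algebra $\WW(A'/\n'^j)/\II_{d+1}$, the elements $\te{\Gamma_d(y_1,y_2)}$ and $\tau(H)$ are nilpotent and congruent modulo $p$. By (F2), $F$ takes the same value on them. Therefore
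\[
\tau\bigl(F(H(y_1,y_2))-G(F(y_1),F(y_2))\bigr)\in\II_{d+1}.
\]
Lemma~\ref{tau}(a) now gives (F3).
\end{proof}

\section{Proof of Theorem \ref{A}}

Fix $N\ge1$. We first prove, by induction on $d$, that
\begin{equation}\label{eq:main}
I_d=J(Nh-d+1)\qquad(d\le N).
\end{equation}
For $d\le0$ both sides equal $\OO$, since $b_{p^{Nh}}$ is a unit. Let $0\le d<N$ and assume \eqref{eq:main} up to $d$. In Steps 1--3 put $k=Nh-d\ge1$. We know that $J(k+1+j)=I_{d-j}$ for all $j\ge0$, and must show that $J(k)=I_{d+1}$. Since $N\ge d+1$, we have $k>(d+1)(h-1)$. Thus \eqref{eq:r} and (W5) give
\begin{equation}\label{eq:nil}
r_d<p^k,\qquad\m^{p^k}\subseteq p\OO+I_{d+1}.
\end{equation}

\smallskip
\noindent\emph{Step 1: $J(k)\subseteq I_{d+1}$.}
Put $R=\OO/I_{d+1}$, $Q=R[y]/(y^{p^{Nh}})$ and $f=f_d$. Since $\Gamma_d$ has height $h$, we have $[p^N]_H(y)\in pQ$. By (F3) and (F2),
\begin{equation}\label{eq:zero}
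\sum_ib_if^i=f([p^N]_H(y))=0\quad\text{in }Q.
\end{equation}
Write $f=\sum a_ny^n$. Modulo $p$ we have $f^{p^k}\equiv\sum a_n^{p^k}y^{np^k}$. The terms with $n\ge p^d$ vanish in $Q$. The others vanish modulo $p$, by (F1) and \eqref{eq:nil}. Hence $f^{p^k}\in pQ$.

Suppose $p^{k+j}\le i<p^{k+j+1}$ with $j\ge0$. Then $f^i\in p^{p^j}Q\subseteq p^{j+1}Q$, while $b_i\in I_{d-j}$ by induction. So $b_if^i=0$ by \eqref{eq:p}. Equation \eqref{eq:zero} becomes $\sum_{i<p^k}b_if^i=0$. By Lemma~\ref{indep}, $b_i=0$ in $R$ for all $i<p^k$.

\smallskip
\noindent\emph{Step 2: $I_{d+1}\subseteq J(k)+p\OO$.}
Let $S=\OO/(p,J(k))$, with maximal ideal $\n$, and let $S'=S/\n^{p^k}$. In characteristic $p$, a homomorphism of formal group laws with zero linear term factors through Frobenius. Applying this $k$ times gives $[p^N]_G(x)=\psi(x^{p^k})$ over $S$ for a homomorphism $\psi\colon G^{(p^k)}\to G$. Here the superscript means that all coefficients are raised to the power $p^k$.

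Over $S'$, the law $G^{(p^k)}$ equals the constant law $\Gamma^{(p^k)}$. The reduction of $\psi$ to $\kappa$ has height $Nh-k=d$. As $\kappa$ is perfect, this reduction equals $\iota(x)^{p^d}$ for an isomorphism $\iota\colon\Gamma^{(p^k)}\to\Gamma_d$ over $\kappa$. Then $\psi\circ\iota^{-1}\colon\Gamma_d\to G$ lifts $y^{p^d}$ to $S'$.

By (W5), $I_{d+1}S'=0$, and so $S'$ has length at most $r_d$. It follows that $\n^{r_d}\subseteq\n^{p^k}\subseteq\n^{r_d+1}$. Nakayama's lemma gives $\n^{r_d}=0$. Hence $S=S'$ and $I_{d+1}S=0$.

\smallskip
\noindent\emph{Step 3: equality.}
Steps 1 and 2, (W4), the induction hypothesis and Lemma~\ref{lazard} give, in turn,
\[
I_{d+1}=J(k)+(I_{d+1}\cap p\OO)=J(k)+pI_d=J(k)+pJ(k+1)=J(k).
\]
This proves \eqref{eq:main}.

\smallskip
\noindent\emph{Step 4: $h$ coefficients suffice.}
Now let $1\le d\le N$ and $k=Nh-d+1$, as in the theorem. Note that $k\ge h$. Work modulo $(\m I_d,x^{p^k})$. There $[p^N]_G(x)$ has coefficients in $I_d$, and $pI_d+I_d^2\subseteq\m I_d$. Therefore
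\[
0\equiv[p]_G\bigl([p^N]_G(x)\bigr)=[p^N]_G\bigl([p]_G(x)\bigr)\equiv\sum_{i<p^k}b_i\,[p]_G(x)^i .
\]
These $b_i$ lie in the $\kappa$-vector space $I_d/\m I_d$. So in the last sum we may replace $[p]_G(x)$ by $[p]_\Gamma(x)$, which vanishes to order exactly $p^h$. By induction on $i$, we get $b_i\in\m I_d$ whenever $ip^h<p^k$. That is,
\begin{equation}\label{eq:low}
J(k-h)\subseteq\m I_d.
\end{equation}
By Lemma~\ref{lazard}, $I_d=J(k-h)+(b_{p^{k-h}},\dots,b_{p^{k-1}})$, and Nakayama's lemma removes the first summand. Finally, $h$ generators of an $\m$-primary ideal in a regular local ring of dimension $h$ form a regular sequence. \qed

\smallskip
Taking $N\ge d+h$ in \eqref{eq:low} gives $I_{d+h}\subseteq\m I_d$ for $d\ge1$. Since $I_1=\m$, we obtain
\begin{equation}\label{eq:order}
I_d\subseteq\m^{\lceil d/h\rceil}.
\end{equation}

\section{Proof of Theorem \ref{B}}

Uniqueness was noted in \S2. If $I_{d+1}R=0$, then the base change of $f_d$ is a Frobenius lift over $R$.

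Conversely, let $f$ be a Frobenius lift of level $d$ over $R$. For $j\ge1$, a congruence modulo $\m^j$ becomes a congruence modulo $\m^{j+1}$ on taking $p$-th powers. So by (F1), for all sufficiently large $N>d$,
\begin{equation}\label{eq:big}
f^{p^k}=y^{p^{Nh}},\qquad k=Nh-d.
\end{equation}
Equation \eqref{eq:zero} used only (F2) and (F3), so it holds in $R[y]/(y^{p^{Nh}})$. By \eqref{eq:big} it reads $\sum_{i<p^k}b_if^i=0$. Lemma~\ref{indep} gives $J(k)R=0$, and $J(k)=I_{d+1}$ by Theorem~\ref{A}. \qed

\begin{lemma}\label{gen}
For $d\ge0$, the linear coefficient $f_d'(0)$ generates the ideal $I_d/I_{d+1}$ of $\OO/I_{d+1}$.
\end{lemma}

\begin{proof}
Work over $\OO/I_{d+1}$, with $N$ and $k$ as in \eqref{eq:big}. Since $b_i=0$ for $i<p^k$,
\[
[p^N]_G(f_d(y))=b_{p^k}y^{p^{Nh}}+\text{higher terms}.
\]
The left side equals $f_d([p^N]_H(y))$. Modulo $p$, the series $[p^N]_H(y)$ is congruent to a series $uy^{p^{Nh}}+\cdots$ with $u\in W^\times$. Hence (F2) gives $b_{p^k}=uf_d'(0)$. By \eqref{eq:main} and Lemma~\ref{lazard}, $b_{p^k}$ generates $I_d/I_{d+1}$.
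\end{proof}

\section{Proof of Theorem \ref{C}}

We use Cartier's model of $M$ \cite{Haz}. It is the group of $p$-typical curves $\gamma(t)\in t\kappa\ps t$, with addition $\Gamma$. It is a free $W$-module of rank $h$, on which the Teichm\"uller representative of $\lambda\in\kappa$ acts by $\gamma(t)\mapsto\gamma(\lambda t)$. We have $(V\gamma)(t)=\gamma(t^p)$, and there is $\gamma_0\in M$ with $\gamma_0'(0)=1$. The submodule $V^dM$ is also free of rank $h$.

\smallskip
\noindent\emph{Lifting curves.}
Let $R$ be an Artinian quotient of $\OO$. By \eqref{eq:order} there is $D$ with $I_{D+1}R=0$. Put $s=t^{1/p^D}$. For $\gamma\in M$, the series $\gamma(t)^{1/p^D}\in s\kappa\ps s$ is the unique point of $\Gamma_D$ over $\kappa\ps s$ that Frobenius sends to $\gamma$. Choose a lift $\tilde\gamma\in sW\ps s$ of this series, and set
\[
\hat\gamma=f_D(\tilde\gamma)\in sR\ps s.
\]
By (F2) and (F3), $\hat\gamma$ does not depend on the lift, and $\widehat{\gamma_1+\gamma_2}=G(\hat\gamma_1,\hat\gamma_2)$.

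The series $f_D(y^p)$ is a Frobenius lift of level $D+1$ over $R$, so by uniqueness it equals $f_{D+1}(y)$. Hence $\hat\gamma$, as a series in fractional powers of $t$, is independent of $D$. In particular it is compatible with passing to quotients of $R$.

Suppose $\gamma=V^e\delta$. Then $\gamma(t)^{1/p^e}=\delta'(0)^{1/p^e}t+\cdots$ lies in $t\kappa\ps t$. Over $R/I_{e+1}R$ we may compute with $D=e$, which gives
\begin{equation}\label{eq:curve}
\hat\gamma\equiv f_e'(0)\,\mu\,t+\text{higher terms}\pmod{I_{e+1}R},
\end{equation}
where $\mu\in W$ lifts $\delta'(0)^{1/p^e}$.

\smallskip
\noindent\emph{The map.}
Take $R=\OO/I_{d+1}^2$ and $D\ge d$ with $I_{D+1}R=0$. For $\gamma\in V^dM$, let $\Phi(\gamma)$ be the coefficient of $t$ in $\hat\gamma$. By \eqref{eq:curve} and Lemma~\ref{gen}, $\Phi(\gamma)\in I_dR$, and the coefficients of all powers $t^\alpha$ with $\alpha<1$ lie in $I_{d+1}R$. The latter ideal has square zero, and $\hat\gamma$ has no constant term. Therefore
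\begin{equation}\label{eq:prod}
\hat\gamma_1\hat\gamma_2\equiv0\pmod{s^{p^D+1}}\qquad(\gamma_1,\gamma_2\in V^dM).
\end{equation}
Only the linear terms of $G$ then contribute to the coefficient of $t$ in $G(\hat\gamma_1,\hat\gamma_2)$. So $\Phi$ is additive.

Replacing $\gamma(t)$ by $\gamma(\lambda t)$ rescales $s$ in $\hat\gamma$ by the Teichm\"uller representative of $\lambda^{1/p^D}$. This multiplies $\Phi(\gamma)$ by the Teichm\"uller representative of $\lambda$. These representatives generate each $W/p^n$ additively, and $p$ is nilpotent in $R$. Hence $\Phi$ is $W$-linear.

By uniqueness of Frobenius lifts, $\hat\gamma$ is independent of coordinates as a point of the formal group. By \eqref{eq:prod}, changing the coordinate from $x$ to $g(x)$ multiplies $\Phi$ by $g'(0)$. Thus
\[
V^dM\to\Lie(G)\otimes_\OO I_d/I_{d+1}^2,\qquad\gamma\mapsto\frac{\partial}{\partial x}\otimes\Phi(\gamma),
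\]
depends only on $\kappa$ and the formal group underlying $\Gamma$. It is therefore equivariant for $\Aut(\kappa,\Gamma)$.

\smallskip
\noindent\emph{The isomorphism.}
For $d\le e\le D$, the element $\Phi(V^e\gamma_0)$ generates $I_eR/I_{e+1}R$, by \eqref{eq:curve} and Lemma~\ref{gen}. Since $I_{D+1}R=0$, the image of $\Phi$ generates $I_dR$. Hence
\[
(\OO/I_d)\otimes_WV^dM\to\Lie(G)\otimes_\OO I_d/I_d^2
\]
is surjective. Both sides are free of rank $h$ over $\OO/I_d$; for the target, this holds because $I_d$ is generated by a regular sequence of length $h$. So the map is an isomorphism. \qed

\section{Proof of Theorem \ref{D}}

Put $R=\OO/I_{d+1}$ and $f=f_d$. By Lemma~\ref{rigid}, $\End(G_R)$ embeds in $\End(\Gamma)$. By the universal property of $\OO$, an automorphism of $\Gamma$ acts trivially on $R$ exactly when it lifts to $G_R$. So it suffices to prove the first assertion.

For $\alpha\in\End(\Gamma)$, let $\alpha_d\in\End(\Gamma_d)$ be obtained by taking $p^d$-th roots of coefficients. Thus $\alpha_d(y)^{p^d}=\alpha(y^{p^d})$. We use the standard theory of quotients by finite subgroups \cite{Lub}, \cite[\S5]{Str}.

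\smallskip
\noindent\emph{Elements of $\Z_p+p^d\End(\Gamma)$ lift.}
This is clear for $\Z_p$. Over $R/p$, the map $f\colon\Gamma_d\to G$ is an isogeny of degree $p^d$. Its kernel is killed by $p^d$, by Deligne's theorem \cite[\S1]{TO}. So there is $f^\vee\colon G\to\Gamma_d$ over $R/p$ with $f^\vee\circ f=[p^d]$. For $\alpha\in\End(\Gamma)$, the natural composite
\[
G(S)\to G(S/pS)\xrightarrow{f^\vee}\Gamma_d(S/pS)\xrightarrow{\alpha_d}\Gamma_d(S/pS)\xrightarrow{f}G(S)
\]
is an endomorphism of $G_R$ with reduction $p^d\alpha$.

For the converse we may assume $d\ge1$. We may also assume $h\ge2$, since $\End(\Gamma)=\Z_p$ when $h=1$.

\smallskip
\noindent\emph{A test ring.}
For $j\ge1$, the series $[p^j]_H(y)/[p^{j-1}]_H(y)$ has constant term $p$ and Weierstrass degree $p^{hj}-p^{h(j-1)}$. It is thus a unit times an Eisenstein polynomial. Let $z$ be a point of $H$ of exact order $p^d$ over an algebraic closure of $W[1/p]$. Then $B=W[z]$ is a discrete valuation ring with residue field $\kappa$. Its normalized valuation $v$ satisfies
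\[
v(z)=1,\qquad v(p)=e:=p^{hd}-p^{h(d-1)},\qquad v([a]_H(z))=p^{hv_p(a)}\le e\quad(0<a<p^d).
\]
Put
\[
c=\sum_{a=1}^{p^d-1}p^{hv_p(a)},\qquad\bar B=B/(z^{e+c}),\qquad\varphi(y)=\prod_{a=0}^{p^d-1}\bigl(y-_H[a]_H(z)\bigr).
\]
The series $\varphi$ is a homomorphism from $H$ to a formal group law $H'$ over $B$. It reduces to $y^{p^d}$ modulo $z$, so $H'$ is a deformation of $\Gamma$. Hence there are a local $W$-algebra map $\OO\to B$ and an isomorphism $\eta\colon H'\to G_B$ with $\eta(x)\equiv x\pmod z$.

We claim that $\eta\circ\varphi$ is a Frobenius lift over $\bar B$. Condition (F3) is clear. Over $\bar B/\m\bar B$, both $\eta\circ\varphi$ and $y^{p^d}$ are homomorphisms $\Gamma_d\to\Gamma$, and they agree modulo $z$. So (F1) follows from Lemma~\ref{rigid}. For (F2) it suffices to show that $\varphi(w)=0$ whenever $S$ is a $\bar B$-algebra and $w\in pS$. The factor of $\varphi(w)$ with $a=0$ is divisible by $z^e$. Each other factor lies in $(p,[a]_H(z))S=[a]_H(z)S$. So $\varphi(w)$ is divisible by $z^{e+c}=0$, which proves the claim.

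By Theorem~\ref{B}, $\bar B$ is an $R$-algebra, and $f=\eta\circ\varphi$ over $\bar B$.

\smallskip
\noindent\emph{No other endomorphism lifts.}
Suppose $\alpha$ lifts to $\beta\in\End(G_R)$. Let $\tilde\alpha\in yW\ps y$ be any series lifting $\alpha_d$. Both $\beta\circ f$ and $f\circ\tilde\alpha$ are homomorphisms $H\to G$ over $R$, the second by (F2) and (F3). They have the same reduction, so they are equal by Lemma~\ref{rigid}. Since $f(z)=0$ in $\bar B$, we get $\varphi(\tilde\alpha(z))=0$ in $\bar B$. That is,
\begin{equation}\label{eq:val}
\sum_{a=0}^{p^d-1}v\bigl(\tilde\alpha(z)-_H[a]_H(z)\bigr)\ge e+c.
\end{equation}

Let $\nu$ be the height valuation on $\End(\Gamma)$, so that $\nu(p)=h$. An endomorphism of height at least $hd$ is divisible by $p^d$. Suppose $\alpha\notin\Z_p+p^d\End(\Gamma)$. Then $\nu(\alpha-a)\le hd-1$ for every integer $a$. We have $B/p=\kappa[z]/(z^e)$, and $p^{hd-1}<e$ because $h\ge2$. So the term indexed by $a$ in \eqref{eq:val} equals $p^{\nu(\alpha-a)}$.

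Choose $a_0\in\{0,\dots,p^d-1\}$ with $\nu(\alpha-a_0)$ maximal. For every other $a$ in this range, the ultrametric inequality gives $\nu(\alpha-a)\le\nu(a-a_0)=hv_p(a-a_0)$. The left side of \eqref{eq:val} is therefore at most $p^{hd-1}+c<e+c$. This is a contradiction. \qed

\section{Proof of Corollary \ref{E}}

(1) Put $n=\lceil d/h\rceil$. We have $I_d\subseteq\m^n$ by \eqref{eq:order}. Take $N\ge d$ and specialize along any local $W$-algebra map $\OO\to W$. As in \S7, the series $[p^N](x)/x$ becomes a unit times a product of Eisenstein polynomials of degrees $p^{hj}-p^{h(j-1)}$, for $1\le j\le N$. So the Newton polygon of $[p^N](x)$ has vertices $(p^{hj},N-j)$. In particular $b_{p^{h(N-n)}}$ specializes to an element of valuation $n$, and so does not lie in $\m^{n+1}$. It lies in $I_d$ by Theorem~\ref{A}, since $h(N-n)\le Nh-d$.

(2) Take $h=2$ and $N=d$. By Theorem~\ref{A} and \eqref{eq:low},
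\[
I_d=(b_{p^{d-1}},b_{p^d}),\qquad J(d-1)\subseteq\m I_d.
\]
Write the invariant differential as $\sum_{m\ge1}\omega_mx^{m-1}dx$, with $\omega_m\in\OO$ and $\omega_1=1$. Then $\ell_n=\omega_{p^n}$, and the logarithm of $G$ gives
\[
\sum_m\frac{\omega_m}{m}\,[p^d]_G(x)^m=p^d\sum_m\frac{\omega_m}{m}\,x^m.
\]
Compare coefficients of $x^n$ for $n\le p^d$. On the left we get $b_n$, plus terms $(\omega_m/m)\,b_{i_1}\cdots b_{i_m}$ with $m\ge2$ and all $i_j<n$. Modulo $p$, the series $[p^d]_G$ is a series in $x^{p^d}$, so each $b_{i_j}$ is divisible by $p$. Since $p^{m-1}/m\in\Z_{(p)}$, each such term lies in $(b_{i_1})$. Taking $n=p^{d-1}$ and $n=p^d$ gives
\[
p\ell_{d-1}\equiv b_{p^{d-1}}\pmod{J(d-1)},\qquad\ell_d\equiv b_{p^d}\pmod{J(d)}.
\]
Since $J(d)=J(d-1)+(b_{p^{d-1}})$, Nakayama's lemma gives $I_d=(\ell_d,p\ell_{d-1})$. \qed

\begin{example}
For the $p$-typical universal deformation of height $2$ with Hazewinkel parameters $v_1=u$, $v_2=1$ and $v_i=0$ for $i>2$, the generators are given by
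\[
\ell_0=1,\qquad\ell_1=u,\qquad\ell_{n+1}=u^{p^n}\ell_n+p\,\ell_{n-1}.
\]
\end{example}

\begin{example}
Let $p=2$ and let $G$ be the formal group of the curve $Y^2+aXY+Y=X^3$ over $\Z_2\ps a$. In the coordinate $x=-X/Y$, the invariant differential is $((1-ax)^2-4x^3)^{-1/2}dx$. So for every $d\ge1$ we have $I_d=(\ell_d,2\ell_{d-1})$, where
\[
\ell_d=\sum_{0\le 3j\le 2^d-1}\binom{2j}{j}\binom{2^d-1-j}{2j}\,a^{2^d-1-3j}.
\]
In particular,
\begin{align*}
I_2&=(a^3+2,\ 2a)=(4,\ 2a,\ a^3-2),\\
I_3&=(a^7+30a^4+30a,\ 2a^3+4)=(8,\ 4a,\ 2a^3-4,\ a^7-2a).
\end{align*}
These agree with the ideals computed by hand in \cite[Example 8.14]{Rez}.
\end{example}

\begin{thebibliography}{BSY}

\bibitem[And]{And} M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. \textbf{79} (1995), 423--485.

\bibitem[BSY]{BSY} R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

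\bibitem[Gro]{Gro} B.~H.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986), 321--326.

\bibitem[Haz]{Haz} M.~Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem[HG]{HG} M.~J.~Hopkins and B.~H.~Gross, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. \textbf{158} (1994), 23--88.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[Kat]{Kat} N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

\bibitem[Kea]{Kea} K.~Keating, \emph{Lifting endomorphisms of formal $A$-modules}, Compositio Math. \textbf{67} (1988), 211--239.

\bibitem[Lub]{Lub} J.~Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups}, Ann. of Math. (2) \textbf{85} (1967), 296--302.

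\bibitem[Rez]{Rez} C.~Rezk, \emph{The Witt filtration of Lubin--Tate deformation rings}, arXiv:2603.12490.

\bibitem[Str]{Str} N.~P.~Strickland, \emph{Finite subgroups of formal groups}, J. Pure Appl. Algebra \textbf{121} (1997), 161--208.

\bibitem[Tac]{Tac} A.~Taccani, \emph{Integral trace duality and the Witt filtration on Lubin--Tate space}, arXiv:2610.18246.

\bibitem[TO]{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\end{thebibliography}

\end{document}
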